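# Almost Exact Distance Oracles for String Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every string graph on $n$ vertices, i.e., every intersection graph of curves in the plane, has a distance oracle with *constant additive error*, $O(n^{1+\varepsilon})$ space and polylogarithmic query time, for any fixed $\varepsilon>0$. The error is $O(1/\varepsilon^2)$. If the error may grow with $n$, however slowly, the space drops to $n^{1+o(1)}$ with $n^{o(1)}$ query time. The best previous oracle with constant additive error has error 2, but needs $\tilde O(n^{3/2})$ space and $\tilde O(\sqrt n)$ query time. Exact answers require $\Omega(n^2)$ bits. Our result holds for all graphs that are quasi-isometric to planar graphs, and it is new already for unit-disk graphs.

For circle graphs, we remove the error altogether. We give the first succinct exact distance oracle for this class, with $n\lg n+o(n\log n)$ bits and polylogarithmic query time. This answers a question of Tsakalidis, Wild, and Zamaraev.

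## 1 Introduction

Intersection graphs can have quadratically many edges, yet their geometry often allows us to answer queries from a far smaller representation. Distance queries are the hardest case, since a distance depends on the whole graph and not only on the two queried objects. Exact distance oracles of optimal size are known for interval graphs [17] and, by the work of Tsakalidis, Wild, and Zamaraev [23], for permutation graphs. Both rely on the objects being arranged along a line. Efficient distance queries were left open in [23] already for *circle graphs*, the intersection graphs of chords of a circle.

In this paper, we ask which intersection graphs in the plane admit fast distance queries in close to linear space. Up to a constant additive error, all of them do. A *string graph* is the intersection graph of a family of path-connected sets in the plane. The class contains planar, permutation and circle graphs, and the intersection graphs of disks, segments, rectangles and polygons.

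Graphs are unweighted and undirected, and we consider the following queries:

- `dist(u,v)`: the number $d(u,v)$ of edges on a shortest path. An oracle has *additive error* $E$ if its answer always lies between $d(u,v)$ and $d(u,v)+E$;
- `spath_succ(u,v)`: a neighbor of $u$ on a shortest path to $v$;
- `adj(u,v)`, `deg(v)`, `nbrhood(v)`: adjacency, degree and neighborhood.

**Data structures.** Our main result is an oracle for `dist` in string graphs with constant additive error, $O(n^{1+\varepsilon})$ space and polylogarithmic query time (Theorem 3.1, Corollary 3.2). Our second result is a succinct data structure for circle graphs that answers all of the above queries exactly (Theorem 4.1). Table 1 compares both with earlier work. Our error constant is large and depends on $\varepsilon$, so the earlier oracles remain the better choice if an error of at most 2 is required.

| Class | Additive error | Space | Query time | Source |
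|---|---|---|---|---|
| unit-disk | $0$ | $n^{2-1/20+o(1)}$ | $O(\log n)$ | [6] |
| pseudo-disk | $2$ | $O(n^{2-1/13})$ | $O(1)$ | [4] |
| string | $2$ | $\tilde O(n^{5/3})$ | $\tilde O(n^{2/3})$ | [3] |
| string | $2$ | $\tilde O(n^{3/2})$ | $\tilde O(\sqrt n)$ | [11] |
| string | $\varepsilon\, d(u,v)+O(1)$ | $O(n)$ | $O(1)$ | [7] |
| **string** | $O(1/\varepsilon^2)$ | $O(n^{1+\varepsilon})$ | $\log^{O(1/\varepsilon)}n$ | Cor. 3.2 |
| **string** | any $\omega(1)$ | $n^{1+o(1)}$ | $n^{o(1)}$ | Cor. 3.2 |
| permutation | $0$ | $n\lg n+O(n)$ bits | $O(1)$ | [23] |
| **circle** | $0$ | $n\lg n+o(n\log n)$ bits | $O(\log^3 n\log\log n)$ | Thm. 4.1 |

*Table 1: Distance oracles. Space is in words unless stated otherwise, $\varepsilon>0$ is fixed, and $\tilde O$ hides polylogarithmic factors.*

**Techniques.** Davies [10] and, independently, Chang, Conroy, Tan, and Zheng [7] proved that a string graph can be replaced by a planar graph at the cost of a constant *factor* in the distances. That is too coarse to apply a planar distance oracle. We therefore use the planar graph only for its topology, and take all distances from the string graph.

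From the planar oracle of Charalampopoulos, Gawrychowski, Mozes, and Weimann [9] we take the idea of moving the query through the boundaries of a constant number of nested regions. Each move there is a point location in a Voronoi diagram [15], which relies on shortest paths from one source not crossing. In a string graph they can cross, and each uncrossing can cost an additive constant.

We never uncross. Instead, we search with closed walks that may intersect themselves, and define their two sides by crossing parity. The main new ingredient is a compact side test. It may err, but only when the tested walk already reveals an almost optimal route to the destination.

**Further related work.** Chang, Gao, and Le [8] gave a subquadratic-space oracle with constant additive error and constant query time for unit-disk graphs. The oracles of [3, 11] use separators made of stars and scan a whole separator per query, which is why their query times are polynomial. Acan et al. [1] gave a succinct representation of circle graphs for `adj`, `deg` and `nbrhood`, without distances. Our treatment of circle graphs extends the use of extremal neighbors by Bazzaro and Gavoille [2].

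**Outline.** Section 2 states the known results that we use. Section 3 presents the oracle for string graphs, and Section 4 the exact oracle for circle graphs. Section 5 lists open problems.

## 2 Preliminaries

We use the word RAM with $\Theta(\log n)$-bit words and write $[n]=\{1,\dots,n\}$. Sparse tables are stored as static dictionaries with linear space and constant lookup time [14]. Throughout, $d$ is the distance in the input graph $G=(V,E)$.

### 2.1 String Graphs and Planar Graphs

Let $\alpha\ge1$ be an integer. An *$\alpha$-skeleton* of $G$ is a simple planar graph $P$ on $V$ such that the ends of every edge of $P$ have distance at most $\alpha$ in $G$, and the ends of every edge of $G$ have distance at most $\alpha$ in $P$. Up to a change of constants, having a skeleton is the same as being quasi-isometric to a planar graph (see [10, §2]).

**Theorem 2.1 (Planar skeletons, [10, Thm. 1.1]; see also [7]).** *There is an absolute constant $\alpha$ such that every string graph has an $\alpha$-skeleton. It can be computed in time polynomial in the size of a given representation by strings.*

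**Theorem 2.2 (Cycle separators, [20]).** *Let $H$ be a 2-connected plane graph with $N$ vertices, nonnegative vertex weights and faces of bounded size. In linear time one can find a simple cycle with $O(\sqrt N)$ vertices that has at most $2/3$ of the total weight strictly on each side.*

### 2.2 Space Lower Bounds

An exact distance oracle determines the graph. There are $2^{\Theta(n^2)}$ string graphs on $n$ vertices [21], so exact oracles for them need $\Omega(n^2)$ bits. Circle graphs need $n\lg n-O(n)$ bits [1], so a representation with $n\lg n+o(n\log n)$ bits is succinct.

### 2.3 Succinct Data Structures

The following are needed only in Section 4.

**Lemma 2.3 (Bitvectors, [22]).** *A bitvector of length $N$ with $m$ ones can be stored in $\lg\binom Nm+O(N/\log^2N)$ bits, with access, rank and select in constant time.*

**Lemma 2.4 (Range extrema, [12]).** *For an array of length $N$, $O(N)$ bits suffice to find the position of the minimum or maximum of any range in constant time, without reading the array.*

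**Lemma 2.5 (Point grids, [5]).** *A set of $n$ points in $[n]^2$ can be stored in $n\lg n+o(n\log n)$ bits so that the points in an axis-parallel rectangle are counted in $O(\log n/\log\log n)$ time. If there are $m$ such points, they are reported in $O((m+1)\log n/\log\log n)$ time.*

## 3 Data Structures for String Graphs

Our main result is the following trade-off.

**Theorem 3.1 (Almost exact oracle).** *Fix $\alpha$. For every $n$-vertex graph $G$ with an $\alpha$-skeleton $P$ and every integer $k\ge2$, there is a distance oracle with*

- *additive error at most $24\alpha^2k^2$,*
- *$2^{O(k)}n^{1+3/(2k)}$ words of space, and*
- *query time $2^{O(k)}\log^{2k}n$.*

*It can be built in polynomial time from $G$ and $P$.*

**Corollary 3.2 (String graphs).** *Every string graph has a distance oracle with*

*(a) additive error $O(1/\varepsilon^2)$, space $O(n^{1+\varepsilon})$ and query time $\log^{O(1/\varepsilon)}n$, for any fixed $\varepsilon\in(0,1)$;*

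*(b) additive error $O(g(n))$, space $n^{1+o(1)}$ and query time $n^{o(1)}$, for any function $g(n)\to\infty$.*

*Proof.* Combine Theorems 2.1 and 3.1. Take $k=\lceil3/(2\varepsilon)\rceil$ for (a) and $k=\lceil\min\{g(n),\lg n\}^{1/2}\rceil$ for (b). ∎

We now prove Theorem 3.1. The graphs $G$ and $P$ have the same connected components, which we treat separately, so let both be connected. Put $\rho=n^{1/k}$. We may assume that $\rho$ exceeds a sufficiently large absolute constant, since otherwise the table of all distances has size $2^{O(k)}$.

### 3.1 Walks and Detours

For each ordered pair $a,b\in V$, fix a shortest path $a=g_0,\dots,g_{d(a,b)}=b$ in $G$. Replace each of its edges by a path of length at most $\alpha$ in $P$, and call the resulting walk $W(a,b)$. We number its positions from $0$. We make no assumption on how different walks intersect.

The *detour* of a sequence of vertices is
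$$\langle x_1,\dots,x_m\rangle=\sum_{i<m}d(x_i,x_{i+1})-d(x_1,x_m).$$
Let $\eta=6\alpha^2$.

**Lemma 3.3 (Detours).**

*(a) Deleting an element of a sequence, possibly the first or last one, does not increase its detour.*

*(b) Inserting $y_1,\dots,y_j$ between consecutive elements $x,x'$ increases the detour by $\langle x,y_1,\dots,y_j,x'\rangle$.*

*(c) If $x_1,\dots,x_m$, $m\ge2$, occur at nondecreasing positions of $W(a,b)$, then $\langle x_1,\dots,x_m\rangle\le(m-2)\eta$.*

*(d) The vertex $x$ at position $j$ of $W(a,b)$ satisfies $d(a,x)>j/\alpha-\eta$.*

*Proof.* Part (a) is the triangle inequality, and (b) holds by definition.

Give *time* $i$ to all positions of the path replacing $g_ig_{i+1}$ except its last, and time $d(a,b)$ to the final position of the walk. A vertex with time $i$ has distance at most $\alpha^2$ from $g_i$ in $G$. So the distance of two vertices with times $i\le i'$ differs from $i'-i$ by at most $2\alpha^2$. This gives (c) for $m=3$, and (b) extends it to all $m$.

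At most $\alpha$ positions share a time. Hence the vertex $x$ in (d) has $d(a,x)\ge\lfloor j/\alpha\rfloor-\alpha^2>j/\alpha-\eta$. ∎

We use parts (a)–(c) freely below. Set
$$\Delta=(2k+2)\eta,\qquad h=\alpha(\Delta+\eta)=O(k).$$
By part (d),
$$\text{every vertex at a position}\ge h\text{ of }W(a,b)\text{ has distance}>\Delta\text{ from }a. \tag{1}$$
A vertex $s$ is *good* for $(u,v)$ if $\langle u,s,v\rangle\le\Delta$.

### 3.2 A Hierarchy of Connected Regions

We need a recursive $r$-division of $P$ whose regions are connected. The construction follows Frederickson [13] and Klein, Mozes, and Sommer [18]. We include a proof of the precise form that we use.

**Lemma 3.4 (Regions).** *There is a rooted tree of* regions *with levels $k,\dots,0$. Each region $R$ is a connected subgraph of $P$ with a* boundary *$\partial R\subseteq V(R)$, and its other vertices are called* inner. *The following hold.*

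*(a) The root is $P$, with empty boundary. Level $0$ consists of one single-vertex region $\{v\}$ for each $v\in V$, with boundary $\{v\}$.*

*(b) Each non-root region is a subgraph of its parent, and its inner vertices are inner in the parent.*

*(c) An inner vertex of $R$ has all its $P$-neighbors in $R$ and belongs to no other region of the same level.*

*(d) A region of level $i$ has at most $\rho^i$ vertices, $O(\rho^{i/2})$ boundary vertices and $O(\rho)$ children.*

*Proof.* We first show how to *split* a connected plane graph $H$ with $m\ge3$ weighted vertices. Place a new vertex in each face and join it to every corner of that face by a path of length two, called a spoke. All new vertices get weight zero. Every face is now bounded by a 5-cycle containing exactly one edge of $H$, so the new graph is 2-connected. It has $O(m)$ vertices.

Apply Theorem 2.2, and let $H_1,H_2$ be the parts of $H$ in the two closed discs bounded by the cycle. They cover $H$ and share at most $c\sqrt m$ vertices, for an absolute constant $c\ge1$. Each of them misses at most $2/3$ of the weight. Both are connected: the faces in one disc are connected through common edges, and if two faces share an edge of $H$ or a spoke, then their $H$-edges share a vertex.

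The boundary of $H_j$ consists of the shared vertices and the old boundary vertices in $H_j$. Thus splitting preserves the property that an inner vertex lies in only one piece, together with all its incident edges.

Now let $R$ be a region of level $i+1\ge2$ and put $r=\rho^i$. Assume inductively that $R$ has at most $\rho r$ vertices and at most $9c\sqrt{\rho r}$ boundary vertices. We create its children in two phases.

*Phase 1.* While some piece has $m>r$ vertices, split it with unit weights. Both parts have between $m/3$ and $2m/3+c\sqrt m<m$ vertices. Since $7(2/\sqrt3-1)>1$, the sum of $m-7c\sqrt m$ over all pieces does not increase. Every piece created contributes at least $r/6$ to this sum, as $r$ is large. So we obtain $O(\rho)$ pieces, and their total size exceeds $|V(R)|$ by $O(\rho\sqrt r)$. A split increases the total boundary size by at most twice the increase in total size. Hence the total boundary size is $O(\rho\sqrt r)$.

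*Phase 2.* While some piece has $\beta>9c\sqrt r$ boundary vertices, split it with unit weights on its boundary and zero weights elsewhere. Both parts have between $\beta/3$ and $2\beta/3+c\sqrt r<\beta$ boundary vertices. The sum of $\beta-2c\sqrt r$ over the resulting pieces does not increase, and every piece created contributes at least $c\sqrt r$ to it. So a piece from Phase 1 with $\beta$ boundary vertices yields at most $1+\beta/(c\sqrt r)$ pieces. In total, $R$ gets $O(\rho)$ children.

Finally, make each $\{v\}$ a child of one level-1 region that contains $v$. ∎

We note three consequences.

- **(R1)** There are $2^{O(k)}n/\rho^i$ regions of level $i$.
- **(R2)** If $x$ is inner in $R$, then every region containing $x$ is $R$, an ancestor of $R$, or a descendant of $R$.
- **(R3)** If a walk in $P$ starts at an inner vertex of $R$, then its first vertex that is not inner in $R$, if any, lies in $\partial R$.

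Here (R1) follows from (d), (R2) from (b) and (c), and (R3) from (c).

### 3.3 Crossing Parities

Extend $P$ to a plane triangulation $P^+$ on $V$, and choose for each vertex $x$ an incident face $f(x)$ of $P^+$. We add sets of edges modulo 2. In such sums, a walk stands for the set of edges that it traverses an odd number of times.

A *cycle* is from now on any edge set in which all degrees are even. A *coloring* of a cycle $Z$ assigns $0$ or $1$ to each face so that exactly the edges of $Z$ separate different colors. Every cycle has exactly two colorings, and they are complementary.

**Lemma 3.5 (Parities).** *There is a function $\chi(X,R)\in\mathbb Z_2$, defined for edge sets $X$ of $P^+$ and regions $R$ and linear in $X$, with the following properties. We write $\chi(X,v)$ for $\chi(X,\{v\})$.*

*(a) Every cycle $Z$ has a coloring in which $f(v)$ has color $\chi(Z,v)$ for all $v$. In particular, $\chi(Z,v)=\chi(Z,w)$ if some walk from $v$ to $w$ contains no end of an edge of $Z$.*

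*(b) If no edge of $X$ has an end in $V(R)$, and $\{v\}$ is $R$ or a descendant of $R$, then $\chi(X,v)=\chi(X,R)$.*

*(c) Using $2^{O(k)}n\rho$ words, we can compute $\chi(\{e\},v)$ for any edge $e$ and vertex $v$ in $O(k)$ time.*

*Proof.* Choose a base vertex $o(R)$ in each region. For a region $R$ with parent $Q$, take a simple path in $Q$ from $o(R)$ to $o(Q)$. We follow it through the faces of $P^+$, from $f(o(R))$ to $f(o(Q))$. At each vertex $x$ of the path, we turn around $x$ until we reach a face incident to the next edge of the path, or $f(o(Q))$ if $x$ is the last vertex. This turn crosses a cyclic interval of the edges at $x$.

Let $C(R)$ be the set of edges crossed an odd number of times, and define
$$\chi(X,R)=\sum_{R'}|X\cap C(R')|\bmod2,$$
where $R'$ ranges over $R$ and its ancestors, except the root.

Then $\chi(Z,v)$ is the parity of the number of crossings of $Z$ by a dual walk from $f(v)$ to the fixed face $f(o(P))$. This gives the first claim of (a). The second follows because all faces around a vertex untouched by $Z$ have the same color.

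For a proper descendant $R'$ of $R$, every edge of $C(R')$ has an end in $V(R)$. This gives (b).

For (c), store for each $R$ a dictionary that maps the vertices of its path to their intervals. An edge $xy$ is in $C(R)$ iff it lies in exactly one of the intervals of $x$ and $y$. We check this in constant time from the ranks of the edge around its two ends. A level-$i$ dictionary has at most $\rho^{i+1}$ keys, so (R1) gives the space bound. ∎

### 3.4 Side Tests

We want to evaluate $\chi(W(a,b),v)$ without storing $W(a,b)$. Let $R$ be a region above $\{v\}$, and let $p,q$ be the first and last vertices of the walk in $R$. By Lemma 3.5(b), the parts before $p$ and after $q$ contribute essentially one bit, which is independent of $v$.

We replace the middle part by $W(p,q)$ and recurse. There are few pairs $p,q$, since both lie in $\partial R$. The replacement changes the walk by a cycle, however, and this can change the answer. To control the error, we never replace the first $h$ edges of a walk.

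**Entries.** An *entry* is a triple $(Q,a,b)$, where $Q$ is a region of level at least 1 and $a,b\in V$. Let $W(a,b)=x_0,\dots,x_\ell$. If $\ell\le h$, the entry just stores the walk.

Otherwise, call the first $h$ edges the *head* and the subwalk $x_h,\dots,x_\ell$ the *body*. Among the proper descendants of $Q$, consider those in which neither $x_h$ nor $x_\ell$ is inner. The highest of these are the *targets* of the entry. Every $\{v\}$ below $Q$ lies in the subtree of exactly one target, since level-0 regions have no inner vertices.

The parent of a target is either $Q$ or a region in which $x_h$ or $x_\ell$ is inner. There are at most two regions of the latter kind per level, so an entry has $O(k\rho)$ targets.

For each target $R$, the entry stores a *record* with an edge set $X$, a bit $\lambda$, and possibly a pair of vertices.

- If the body avoids $V(R)$, then $X$ is the head, $\lambda=\chi(\text{body},R)$, and there is no pair.
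- Otherwise, let $p=x_i$ and $q=x_j$ be the first and last vertices of the body in $V(R)$. Each is an end of the body or has a neighbor outside $R$, so $p,q\in\partial R$. Let $X$ be the head plus the edges $x_{i-1}x_i$ (if $i>h$) and $x_jx_{j+1}$ (if $j<\ell$). Let $Y$ be the sum of the remaining body edges before position $i$ and after position $j$. These have no end in $V(R)$. With the cycle $B=(x_i,\dots,x_j)+W(p,q)$ we have
$$W(a,b)=X+Y+B+W(p,q). \tag{2}$$
The record consists of $X$, the bit $\lambda=\chi(Y,R)+\chi(B,a)$, and the pair $(p,q)$.

An entry thus takes $O(k\rho h)=O(k^2\rho)$ words. We store the entries $(Q,p,q)$ for all regions $Q$ of level at least 1 and all $p,q\in\partial Q$. In Section 3.5 we add some *root entries* $(P,u,z)$.

**The test.** For $\{v\}$ below $Q$, we compute $\mathtt{side}(Q,a,b;v)$ as follows. If the entry stores the walk, return $\chi(W(a,b),v)$. Otherwise, find the target $R$ whose subtree contains $\{v\}$ and return
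$$\chi(X,v)+\lambda+\mathtt{side}(R,p,q;v).$$
The last term is omitted if the record has no pair. It is also omitted if $R=\{v\}$, in which case $p=q$ and $W(p,q)$ has no edges. There are at most $k$ calls, so a test takes $O(k^2h)=O(k^3)$ time.

For an inner vertex $u$ of a region $R$ and any $z\in V$, let $s_z$ be the first vertex of $W(u,z)$ in $\partial R$, if there is one. The next lemma is the core of the proof.

**Lemma 3.6 (Correct or good).** *Let $u$ be inner in $R$, let $v\notin V(R)$, and let $z\in V$. Then $\mathtt{side}(P,u,z;v)=\chi(W(u,z),v)$, or $s_z$ exists and is good for $(u,v)$.*

*Proof.* Let $(a_0,b_0)=(u,z)$. Let $(a_1,b_1),\dots,(a_m,b_m)$, $m\le k$, be the pairs in the records that the test reads, and let $B_1,\dots,B_m$ be the corresponding cycles. By (2) and Lemma 3.5(b), the test returns
$$\chi(W(u,z),v)+\sum_{t=1}^m\bigl(\chi(B_t,v)+\chi(B_t,a_{t-1})\bigr). \tag{3}$$
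If $m=0$, we are done. So let $m\ge1$.

*The vertex $s=s_z$ exists and occurs on $W(u,z)$ no later than $a_1$.* Let $R_1$ be the first target, so $v\in V(R_1)$ and $a_1\in\partial R_1$. Suppose that $a_1$ is inner in $R$. As $R_1$ contains $v$, it is neither $R$ nor a descendant of $R$. By (R2) it is an ancestor of $R$. But then $a_1$ is inner in $R_1$, a contradiction. The claim now follows from (R3).

*All cycles lie on almost shortest routes through $s$.* By the claim, $\langle u,s,a_1,b_1\rangle\le2\eta$. For each $t$, the vertices $a_{t-1},a_t,b_t,b_{t-1}$ occur in this order on $W(a_{t-1},b_{t-1})$, so their detour is at most $2\eta$. By induction we get, for $2\le t\le m$,
$$\langle u,s,a_t,b_t\rangle\le\langle u,s,a_{t-1},a_t,b_t,b_{t-1}\rangle\le2t\eta .$$
Let $1\le t\le m$, and let $x$ be a vertex on one of the two walks from $a_t$ to $b_t$ that form $B_t$. Then $\langle a_t,x,b_t\rangle\le\eta$. Insert $x$ between $a_t$ and $b_t$ above and delete unneeded elements. This gives
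$$\langle u,s,x\rangle\le(2k+1)\eta\qquad\text{and}\qquad\langle u,a_{t-1},a_t,x\rangle\le(2k+1)\eta, \tag{4}$$
where for $t=1$ we use $a_0=u$.

*The vertex $x$ is not on $W(u,a_{t-1})$.* Otherwise $d(u,x)\le d(u,a_{t-1})+\eta$. By (4),
$$d(u,a_{t-1})+d(a_{t-1},a_t)\le d(u,x)+(2k+1)\eta ,$$
so $d(a_{t-1},a_t)\le\Delta$. This contradicts (1), since $a_t$ is in the body of $W(a_{t-1},b_{t-1})$.

*If $s$ is not good, then $x$ is not on $W(u,v)$.* Otherwise $\langle u,x,v\rangle\le\eta$, and (4) gives $\langle u,s,v\rangle\le\langle u,s,x,v\rangle\le\Delta$.

So if $s$ is not good, Lemma 3.5(a) yields $\chi(B_t,v)=\chi(B_t,u)=\chi(B_t,a_{t-1})$ for every $t$. The sum in (3) then vanishes. ∎

### 3.5 Leaving a Region

We next use side tests for a binary search over $\partial R$. For this we need an analogue of the fundamental-cycle separator of Lipton and Tarjan [19] for walks that need not form a tree. The proof is a simple instance of Gromov's coning argument modulo 2 [16].

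**Lemma 3.7 (Balanced cycles).** *Let $u\in V$ and $S\subseteq V$ with $|S|\ge12$. For an edge $e=zz'$ of $P^+$, let $Z_e$ be the cycle $W(u,z)+\{e\}+W(u,z')$. For some $e$, the function $\chi(Z_e,\cdot)$ takes each of its two values on at least $|S|/4$ vertices of $S$.*

*Proof.* Suppose not. Then each $Z_e$ has a coloring $\psi_e$ such that $\psi_e(f(s))=1$ for fewer than $|S|/4$ vertices $s\in S$.

Let $\varphi$ be a face with edges $e_1,e_2,e_3$ and indicator function $\mathbf 1_\varphi$. In $Z_{e_1}+Z_{e_2}+Z_{e_3}$ the walks cancel, and the boundary of $\varphi$ remains. Hence
$$\psi_{e_1}+\psi_{e_2}+\psi_{e_3}+\mathbf 1_\varphi$$
is a coloring of the empty cycle, so it is constant. At most three vertices $s$ have $f(s)=\varphi$. So this function equals 1 at $f(s)$ for fewer than $3|S|/4+3\le|S|$ vertices $s\in S$. The constant is therefore 0.

Now sum over all faces $\varphi$. Each $\psi_e$ occurs twice, so $\sum_\varphi\mathbf 1_\varphi=0$. But this sum is the constant 1, a contradiction. ∎

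**Lemma 3.8 (Exit lists).** *Let $R$ be a non-root region and $u\in V(R)$. There is a structure of $O(|\partial R|)$ words and $O(|\partial R|)$ root entries that supports the following query in $O(k^3\log n)$ time. Given a vertex $v$ that is not inner in $R$, it lists $O(\log n)$ vertices of $\partial R$, at least one of which is good for $(u,v)$.*

*Proof.* If $u$ or $v$ lies in $\partial R$, we list that vertex. So assume that $u$ is inner and $v\notin V(R)$.

We build a binary search tree whose nodes correspond to subsets $S\subseteq\partial R$, with $\partial R$ at the root. A node with $|S|<12$ is a leaf and stores $S$. Any other node stores the edge $e=zz'$ from Lemma 3.7, the entries $(P,u,z)$ and $(P,u,z')$, and the vertices $s_z,s_{z'}$ where they exist. Its children are the sets
$$S_j=\{s\in S:\chi(Z_e,s)=j\},\qquad j\in\{0,1\}.$$
The tree has $O(|\partial R|)$ nodes and depth $O(\log n)$.

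A query starts at the root. At an internal node, it lists $s_z$ and $s_{z'}$ and moves to the child $S_j$ with
$$j=\mathtt{side}(P,u,z;v)+\chi(\{e\},v)+\mathtt{side}(P,u,z';v).$$
At a leaf, it lists all of $S$.

Suppose that no vertex listed at an internal node is good. By Lemma 3.6, we then have $j=\chi(Z_e,v)$ in every step. Let $s^*$ be the last vertex of $W(u,v)$ in $\partial R$, and let $K$ be the part of $W(u,v)$ from $s^*$ to $v$. By (R3), $s^*$ exists and $K$ contains no inner vertex of $R$.

Consider a walk $W(u,z)$ tested during the query. If it shared a vertex $x$ with $K$, then by (R3) the vertex $s_z$ would exist and occur on $W(u,z)$ no later than $x$. We would get
$$\langle u,s_z,v\rangle\le\langle u,s_z,x\rangle+\langle u,x,v\rangle\le2\eta,$$
so $s_z$ would be good. Hence $K$ avoids all tested walks, and Lemma 3.5(a) gives $\chi(Z_e,v)=\chi(Z_e,s^*)$ in every step. The query therefore ends in the leaf that contains $s^*$, and $s^*$ is good since it lies on $W(u,v)$. ∎

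### 3.6 Distance Queries

For a region $Q$ of level $i\ge1$, let $T(Q)$ be the union of $\partial Q$ and the boundaries of the children of $Q$. Then $|T(Q)|=O(\rho^{(i+1)/2})$. We store the exact distances in $G$ between all pairs in $T(Q)$. If $Q$ is not the root, we also store the structure of Lemma 3.8 for $Q$ and every $u\in T(Q)$.

**Distance.** For regions $Q,Q'$ of the same level and vertices $u\in T(Q)$, $v\in T(Q')$, we compute an estimate $\mathtt{est}(u,Q,v,Q')$ as follows.

1. If $Q=Q'$, return the stored distance.
2. Otherwise $v$ is not inner in $Q$, by Lemma 3.4(c). Compute the exit list in $\partial Q$ for $(u,v)$.
3. No vertex $s$ of this list is inner in $Q'$. For each $s$, compute the exit list in $\partial Q'$ for $(v,s)$.
4. Over all $s$, and all $s'$ in the list computed for $s$, return the minimum of
$$d(u,s)+\mathtt{est}\bigl(s,\mathrm{parent}(Q),s',\mathrm{parent}(Q')\bigr)+d(s',v).$$

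The distances $d(u,s)$ and $d(s',v)$ in Step 4 are stored. To answer `dist(u,v)`, we call `est` with the parents of $\{u\}$ and $\{v\}$.

**Error and time.** By the triangle inequality, the estimate is never below $d(u,v)$. By Lemma 3.8, some listed $s$ is good for $(u,v)$, and some $s'$ listed for this $s$ is good for $(v,s)$. For this pair,
$$d(u,s)+d(s,s')+d(s',v)\le d(u,s)+d(s,v)+\Delta\le d(u,v)+2\Delta.$$
After at most $k-1$ levels of recursion, both regions are the root. So the error is at most $2(k-1)\Delta\le24\alpha^2k^2$.

Each call takes $O(k^3\log^2n)$ time and makes $O(\log^2n)$ recursive calls. The total time is $2^{O(k)}\log^{2k}n$.

**Space.** A region $Q$ of level $i$ accounts for $O(\rho^{i+1})$ stored distances, for $O(\rho^i)$ entries $(Q,p,q)$, and for $O(|T(Q)|\,|\partial Q|)=O(\rho^{i+1/2})$ root entries. Each entry takes $O(k^2\rho)$ words. By (R1) and Lemma 3.5(c), the total is
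$$2^{O(k)}n\rho^{3/2}=2^{O(k)}n^{1+3/(2k)}$$
words. All stored objects can be computed in polynomial time from their definitions; for Lemma 3.7 we try every edge. Theorem 3.1 is proved. ∎

## 4 Circle Graphs

For circle graphs, the cyclic order of the chord endpoints lets us compute exact distances in optimal space.

**Theorem 4.1 (Succinct circle graphs).** *A circle graph on $n$ vertices can be represented in $n\lg n+o(n\log n)$ bits while supporting*

- *`dist` (exactly) and `spath_succ` in $O(\log^3n\log\log n)$ time,*
- *`adj` and `deg` in $O(\log n/\log\log n)$ time, and*
- *`nbrhood(v)` in $O((\deg(v)+1)\log n/\log\log n)$ time.*

### 4.1 Grid Representation

Take a chord diagram with distinct endpoints and number them $1,\dots,2n$ around the circle. Let $\mu(x)$ be the other endpoint of the chord at $x$. An *arc* is a cyclically consecutive set of endpoints. An *interval* is a set of consecutive integers in $[2n]$.

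We use a grid representation in the spirit of [1]. A bitvector marks the smaller endpoint of each chord, and a vertex is named by the rank of this endpoint. We store the point $(i,j)$ with Lemma 2.5 whenever the $i$th marked endpoint is joined to the $j$th unmarked one.

One query on a row or column of the grid yields $\mu(x)$. The chords joining two disjoint arcs correspond to $O(1)$ rectangles, so we can count or report them. The neighbors of a chord are the chords joining its two open arcs. This gives `adj`, `deg` and `nbrhood`.

### 4.2 Distance and Shortest Paths

For disjoint arcs $X,Y$, let $\delta(X,Y)$ be the least number of chords on a path in $G$ whose first chord has an endpoint in $X$ and whose last chord has an endpoint in $Y$. It is $\infty$ if there is no such path.

**Lemma 4.2 (Growing arcs).**

*(a) Let $u,v$ be distinct non-crossing chords. Let $X$ be the closed arc cut off by $u$ that avoids $v$, and define $Y$ symmetrically. Then $d(u,v)=\delta(X,Y)+1$.*

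*(b) Suppose that no chord joins the disjoint arcs $X$ and $Y$. Let $X^+$ be the smallest arc that contains $X\cup\mu(X)$ and avoids $Y$. Then $\delta(X,Y)=\delta(X^+,Y)+1$. If this is finite, some optimal path for $(X,Y)$ starts with the chord at one of the two ends of $X^+$.*

*Proof.* If a chord has both endpoints in an arc, then every chord crossing it has an endpoint in that arc. Hence the first chord of an optimal path has exactly one endpoint in its starting arc, as otherwise we could drop it. The same holds for the last chord and the final arc.

In (a), the chords with exactly one endpoint in $X$ are precisely the neighbors of $u$, and likewise for $Y$ and $v$. The claim follows.

In (b), a path for $(X,Y)$ has at least two chords. Its first chord has both endpoints in $X^+$, so its second has one there. Thus $\delta(X,Y)\ge\delta(X^+,Y)+1$.

Conversely, let $c$ be the first chord of an optimal path for $(X^+,Y)$, and let $x$ be its only endpoint in $X^+$. Then $x\notin X\cup\mu(X)$. So $x$ lies strictly between $X$ and an end $e\in\mu(X)$ of $X^+$. The chord $\{\mu(e),e\}$ then crosses $c$, and we can prepend it to the path. ∎

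Write $\mathrm{hull}(A)$ for the smallest interval containing $A$. For an interval $I$, put $F(I)=\mathrm{hull}(I\cup\mu(I))$. With Lemma 2.4 applied to the array $\mu$, computing $F(I)$ takes two evaluations of $\mu$.

For intervals $I\subseteq U$, the operation $\mathtt{grow}(I,U)$ returns the largest $i$ with $F^i(I)\subseteq U$, together with $F^i(I)$. It returns $\infty$ if all iterates stay in $U$. If $U$ is disjoint from an arc $Y$, then Lemma 4.2(b) gives
$$\delta(I,Y)=i+\delta(F^i(I),Y),$$
and $\delta(I,Y)=\infty$ if $i=\infty$.

**Distance.** Let $u,v$ be distinct and non-adjacent, with arcs $X,Y$ as in Lemma 4.2(a). If a call to `grow` below returns $\infty$, then $d(u,v)=\infty$. Up to symmetry, there are two cases.

1. *$Y$ is an interval and $X$ is not.* Then $U=[2n]\setminus X$ is an interval. Let $(j,Y')=\mathtt{grow}(Y,U)$. As $F(Y')\not\subseteq U$, some chord joins $Y'$ and $X$. So $d(u,v)=j+2$.

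2. *Both are intervals, and $X$ is left of $Y$.* Let
$$(i,X')=\mathtt{grow}\bigl(X,\{1,\dots,\min Y-1\}\bigr),\qquad (j,Y')=\mathtt{grow}\bigl(Y,\{\max X'+1,\dots,2n\}\bigr).$$
Then $d(u,v)=i+j+\delta(X',Y')+1$. One range count tells us whether a chord joins $X'$ and $Y'$, i.e., whether $\delta(X',Y')=1$. Suppose that none does. By the maximality of $i$, some chord leads from $X'$ to an endpoint $\ge\min Y$, which must then lie right of $Y'$. Likewise, some chord leads from $Y'$ to an endpoint left of $X'$. These two chords cross, so $\delta(X',Y')=2$.

Thus `dist` needs at most two calls to `grow` and $O(1)$ grid queries.

**Shortest paths.** If $d(u,v)=1$, the successor of $u$ is $v$. If $d(u,v)=2$, any chord joining $X$ and $Y$ will do. For larger finite distances, Lemma 4.2(b) leaves two candidates, the chords at the ends of $X^+$, which we check with `adj` and `dist`. In both nontrivial cases, we locate the chords by binary search with $O(\log n)$ range counts.

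### 4.3 Growing Intervals in Succinct Space

It remains to implement `grow`. Iterating an interval map by doubling, with range-extremum queries, is a folklore technique (it is used, e.g., for Codeforces Problem 1707E). It takes $\Theta(n\log^2n)$ bits. We reduce the space by sampling on long paths, as in [24].

Let $\Gamma$ be the digraph on $[2n]$ with an edge from $x$ to every element of $F(\{x\})$. For an interval $I$ we have $F(I)=\bigcup_{x\in I}F(\{x\})$. Hence $F^i(I)$ is the set of endpoints within $i$ steps from $I$ in $\Gamma$.

Put $t=\lceil\lg n\,(\lg\lg n)^2\rceil$.

**Lemma 4.3 (Jumps).** *For any $L\ge1$, there is an index of $O(n/\log\log n)$ bits with which $F^{L+t}(I)$ can be computed for any interval $I$, using $O(t)$ evaluations of $F$ and $O(t)$ further time.*

*Proof.* For each $x$ and each of the two ends $y$ of $F^{L+t}(\{x\})$, fix a shortest path from $x$ to $y$ in $\Gamma$. Call it *long* if it has more than $t$ steps.

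There is a set $\Sigma$ of $O(n\log t/t)$ endpoints that every long path visits after at most $t$ steps. Indeed, sample each endpoint independently with probability $(\ln t)/t$. A long path has no sampled endpoint among its first $t$ with probability at most $1/t$, and in that case we add its start to $\Sigma$. The expected size of $\Sigma$ is at most $(2n\ln t+4n)/t$.

We store $\Sigma$ with Lemma 2.3. For each $w\in\Sigma$, we store the two ends of $F^L(\{w\})$, and we apply Lemma 2.4 to both arrays of ends. This takes $O(|\Sigma|\log n+n/\log^2n)=O(n/\log\log n)$ bits. For any interval $I$, it yields in constant time the possibly empty interval
$$H(I)=\mathrm{hull}\Bigl(\bigcup_{w\in\Sigma\cap I}F^L(\{w\})\Bigr).$$

Given $I$, we compute
$$J_0=\mathrm{hull}\bigl(I\cup H(I)\bigr),\qquad J_\tau=\mathrm{hull}\bigl(F(J_{\tau-1})\cup H(F^\tau(I))\bigr)\quad(1\le\tau\le t).$$
We claim that $J_t=F^{L+t}(I)$. By induction, $J_\tau\subseteq F^{L+\tau}(I)$, because the right-hand side is an interval.

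Conversely, let $y$ be an end of $F^{L+t}(I)$. It is an end of $F^{L+t}(\{x\})$ for some $x\in I$. If the fixed path from $x$ to $y$ is not long, then $y\in F^t(I)\subseteq J_t$. Otherwise the path visits some $w\in\Sigma$ after $\tau\le t$ steps. Then $w\in F^\tau(I)$, so $F^L(\{w\})\subseteq J_\tau$, and
$$y\in F^{L+t-\tau}(\{w\})\subseteq F^{t-\tau}(J_\tau)\subseteq J_t .$$
Thus the interval $J_t$ contains both ends of $F^{L+t}(I)$. ∎

We store this index for $L=1,2,4,\dots,2^{\lceil\lg2n\rceil}$. To compute $\mathtt{grow}(I,U)$, we go through these values in decreasing order and replace $I$ by $F^{L+t}(I)$ whenever the result stays in $U$.

If the first jump succeeds, the iterates have stabilized inside $U$, and we return $\infty$. Otherwise, fewer than $L+t$ steps remain after we have tried $L$. This follows by induction: fewer than $2L+t$ remained before, a success removes $L+t$ of them, and a failure is the claimed bound itself. After $L=1$, we finish with at most $t+1$ single evaluations of $F$.

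**Time and space.** A call to `grow` evaluates $F$ at most $O(t\log n)$ times, which takes $O(\log^3n\log\log n)$ time. The $O(\log n)$ indexes occupy $O(n\log n/\log\log n)$ bits. The grid takes $n\lg n+o(n\log n)$ bits and all other parts take $O(n)$ bits. Theorem 4.1 is proved. ∎

**Remark 4.4 (Faster queries).** Storing $F^L(\{x\})$ for all $x$ makes each jump of length $L$ take constant time. This gives an exact oracle for circle graphs with $O(n\log n)$ words and $O(\log n)$ query time.

## 5 Conclusion

Exact distances in string graphs require quadratic space. We have shown that, up to a constant additive error, they fit into $O(n^{1+\varepsilon})$ space and can be retrieved in polylogarithmic time. For circle graphs, exact distances can be supported within the information-theoretic space bound, up to lower-order terms.

The following questions remain open.

1. Can the additive error in Corollary 3.2(a) be made independent of $\varepsilon$, or even be reduced to 2?
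2. Can the oracle be built in almost linear time for simple objects such as disks?
3. Can a succinct representation of circle graphs answer `dist` as fast as a single range query?
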